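# Betti numbers of random clique complexes are asymptotically normal between the sharp thresholds

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $X=X(n,p)$ be the clique complex of $G=G(n,p)$, and let $\beta_k$ be its $k$th Betti number. Coefficients are rational unless stated otherwise. We call $W=W_n$ *asymptotically normal* if $(W-EW)/\sqrt{\operatorname{Var}W}\Rightarrow N(0,1)$.

**Previous results.** Kahle and Meckes [KM] stated that $\beta_k$ is asymptotically normal for $n^{-1/k}\ll p\ll n^{-1/(k+1)}$. Their proof had a gap, and the erratum [KM′] proves the statement for
$$n^{-1/k+\delta}\ll p\ll n^{-1/(k+1)-\delta},\qquad \delta>0\text{ fixed}.$$
The dynamic and multi-parameter extensions [TYA, OST] also keep the exponent of $p$ strictly between the two critical values.

At the critical exponents, the following is known.

- Kanazawa [Ka] proved a law of large numbers, which Hino and Kanazawa [HK] extended to persistent homology.
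- Newman [N] proved a Poisson limit, over any field, when $k\ge2$ and $np^k\to c<(2^{2k+1}k)^{-k}$.
- Kahle [K2] found the sharp threshold at which $\beta_k$ vanishes again. Roy and Yogeshwaran [RY] proved a Poisson limit in its critical window.
- For $k=1$ and $np\to c>1$, normality follows from results on the giant component [PW].

**New results.** For $d\ge1$ put
$$\Phi_d(u,c)=e^{-cu^d}-1+cu^d-\tfrac{cd}{d+1}u^{d+1},\qquad g_d(c)=\max_{0\le u\le1}\Phi_d(u,c),$$
and $c_d=\sup\{c:g_d(c)=0\}$. These are the constants of Linial and Peled [LP]: $c_1=1$, $c_2\approx2.754$, $c_3\approx3.907$.

**Theorem 1.** *Fix $k\ge1$, and suppose that*

(a) $\liminf np^k>c_k$;

(b) $np^{k+1}-(\frac k2+1)\log n-\frac k2\log\log n\to-\infty$;

(c) *$c_{k+1}$ is not a limit point of $np^{k+1}$.*

*Then $\beta_k$ is asymptotically normal. For $n^{-1/k}\ll p\ll n^{-1/(k+1)}$ this holds over every field.*

Condition (b) reaches the Poisson window of [RY], so it is best possible. The constant in (a) is also best possible. This is classical for $k=1$. For $k\geq 2$ it follows from the next theorem, which extends Newman's result over $\mathbb Q$ to the sharp constant.

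**Theorem 2.** *If $d\ge2$ and $np^d\to c\in(0,c_d)$, then $\beta_d$ converges in distribution to a Poisson variable with mean $c^{2d+2}/(2^{d+1}(d+1)!)$.*

Finally, condition (c) cannot simply be dropped.

**Theorem 3.** *There is a sequence $p$ with $np^2\to c_2$ for which $\beta_1$ is not asymptotically normal.*

We do not identify the limit laws when $np^k\to c_k$ or $np^{k+1}\to c_{k+1}$, and we prove the necessity of (c) only for $k=1$.

To prove Theorem 1 we may pass to a subsequence and assume that $np^k$ and $np^{k+1}$ converge in $[0,\infty]$. Section 4 treats finite limits of $np^{k+1}$ other than $k$. At the limit $k$ the curve $E\beta_k$ has its maximum; this case is treated in Section 6, using the proof of Theorem 2 in Section 5. Section 7 treats $np^{k+1}\to\infty$.

## 2. Preliminaries

Throughout, $M=\binom n2p\to\infty$ and $p\le n^{-\gamma}$ for some fixed $\gamma>0$. An assertion holds *with overwhelming probability* (w.o.p.) if, for every fixed $A$, it holds with probability $1-O(n^{-A})$. Constants in the assertion may depend on $A$.

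### Differences

For an isomorphism-invariant function $F$ of graphs, put $D_eF=F(G+e)-F(G-e)$. Russo's formula, projection onto the edge variables, and the Efron–Stein inequality give
$$p\tfrac{d}{dp}EF=M\,ED_eF,\qquad (1-p)M(ED_eF)^2\le\operatorname{Var}F\le M\,E(D_eF)^2.\tag{1}$$
If $W$ is asymptotically normal and $\operatorname{Var}(W'-W)=o(\operatorname{Var}W)$, then so is $W'$.

Let $f_j$ be the number of $j$-faces. Let $r_j$ and $z_j=f_j-r_j$ be the rank and nullity of $\partial_j$. Then
$$\beta_k=f_k-r_k-r_{k+1},\qquad 0\le D_er_j,\ D_ez_j\le D_ef_j.$$

Call $F$ *supermodular* if every $D_eF$ is increasing in $G$. Over any field, the cycle spaces satisfy $Z_j(G\cap G')=Z_j(G)\cap Z_j(G')$ and $Z_j(G\cup G')\supseteq Z_j(G)+Z_j(G')$. Hence $z_j$, like $f_j$, is increasing and supermodular. In particular $Ez_j$ is convex in $p$.

For $j\geq1$ put $L_j=n^{j-1}p^{\binom{j+1}2-1}\asymp ED_ef_j$. For each fixed integer $r\ge1$,
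$$E(D_ef_j)^r=O(L_j+L_j^r).\tag{2}$$
To see this, choose $r$ cliques containing $e$ one at a time. A clique meeting the union of its predecessors in $i+1$ vertices contributes a factor $O(L_j/L_i)$. The sequence $L_i$ is log-concave with $L_1=1$, so $L_i\ge\min(1,L_j)$.

### The law of large numbers

Kanazawa's theorem ([Ka]; see also [HK, §1.1]) gives, for $d\ge1$ and $np^d\to c\in(0,\infty)$,
$$\frac{E\beta_{d-1}}{Ef_{d-1}}\to h(c):=1-\frac c{d+1}+g_d(c),\qquad\text{and hence}\qquad \frac{Ez_d}{Ef_{d-1}}\to g_d(c).\tag{3}$$
In those papers the maximum is taken over the roots of $1-u=e^{-cu^d}$. This is equivalent, because $\partial_u\Phi_d=cdu^{d-1}(1-u-e^{-cu^d})$.

By (3), $c^{(d-1)/2}g_d(c)$ is nondecreasing, so $g_d$ vanishes exactly on $(0,c_d]$. At a root,
$$\Phi_d=u\big[cu^{d-1}(1-\tfrac d{d+1}u)-1\big]\le u(c/d-1),$$
so $c_d\ge d$.

The function $-u^{-d}\log(1-u)=\sum_{j\ge1}u^{j-d}/j$ is strictly convex, so there are at most two positive roots. For $c>c_d$ the maximizer $u\in(0,1)$ is therefore unique. By the envelope theorem, $g_d$ is differentiable there, with
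$$g_d'(c)=u^{d+1}/(d+1)>0.\tag{4}$$

### Links

For a vertex set $\pi$, let $\Gamma_\pi$ be the graph induced on its common neighbourhood, with $\Gamma_\emptyset=G$. Let $J$ denote an all-ones matrix.

**Lemma 4.** *Fix $i\ge0$ and suppose $\Lambda=np^{i+1}\to\infty$. W.o.p. the following hold for all $i$-sets $\pi$.*

- *$\Gamma_\pi$ has $(1+o(1))np^i$ vertices.*
- *At most $2/p$ of them have degree outside $[\Lambda/2,2\Lambda]$, and none do if $\Lambda\ge n^\gamma$.*
- *The adjacency matrix $\mathbf A$ on the remaining vertices satisfies $\|\mathbf A-pJ\|=O(\sqrt\Lambda)$.*

*Proof.* Given its vertex set, $\Gamma_\pi$ is a $G(m,p)$. Chernoff's bound gives the estimate for $m$, and the degree statement when $\Lambda\ge n^\gamma$.

Let $s=\lceil1/p\rceil$. The probability that $s$ given vertices all have degree above $2\Lambda$, or all below $\Lambda/2$, is $e^{-\Omega(\Lambda s)}$, by Chernoff's bound for their degree sum. There are at most $(3\Lambda)^s$ such sets.

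The last assertion follows from [LLV, Theorem 2.1]. That theorem states that, with probability at least $1-m^{-r}$, deleting the edges at any set of at most $10/p$ vertices leaves an adjacency matrix within $Cr^{3/2}(\sqrt{mp}+\sqrt{\Delta})$ of the original expectation. Here $\Delta$ is the new maximum degree. ∎

We use Garland's method, following [K2]. Work with real augmented chains, and write $\partial^*$ for the coboundary. For a $j$-cochain $\phi$ of any complex and a $(j-1)$-face $\pi$, put $\phi_\pi(v)=\phi(v,\pi)$. Let $\mathbf A_\pi$ be the adjacency matrix of the link of $\pi$. Expanding squares gives
$$\|\partial^*\phi\|^2=\sum_\tau\deg(\tau)\phi(\tau)^2-\sum_\pi\langle\phi_\pi,\mathbf A_\pi\phi_\pi\rangle,\tag{5}$$
where $\deg\tau$ counts the $(j+1)$-faces containing $\tau$.

If $\partial\phi=0$, then $J\phi_\pi=0$ for all $\pi$. So if $np^{j+1}\ge n^\gamma$, then w.o.p.
$$\|\partial^*\phi\|^2\ge\tfrac13np^{j+1}\|\phi\|^2\quad\text{whenever }\partial\phi=0.\tag{6}$$
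In particular $\tilde H^j(X;\mathbb R)=0$.

## 3. Two criteria for normality

Let $x_e$ be the indicator of the edge $e$. The first criterion is in the spirit of second-order Poincaré inequalities [C].

**Lemma 5.** *Let $s^2=\operatorname{Var}F$ and $\Theta_f=\sum_e\xi_e|D_eD_fF|$, where either $\xi_e=x_e$ for all $e$, or $\xi_e=p(1-x_e)$ for all $e$. Suppose that for some $0<R\le s$,*
$$M\,E(D_eF)^4=o(R^2s^2),\qquad R^2M\,E\Theta_f^2=o(s^4).$$
*Then $F$ is asymptotically normal.*

*Proof.* Order the pairs $e$, and let $E_e$ denote expectation conditional on the variables preceding $x_e$. Then $F-EF=\sum_e(x_e-p)a_e$, where $a_e=E_eD_eF$. The first hypothesis gives Lyapunov's condition. By the martingale central limit theorem, it suffices to show that $V=p(1-p)\sum a_e^2$ satisfies $V/s^2\to1$ in probability.

We have $EV=s^2$. Put $V_R=p(1-p)\sum\min(a_e^2,R^2)$. The first hypothesis gives $E|V-V_R|=o(s^2)$. Since $D_eD_fF$ does not depend on $x_e$,
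$$|D_fV_R|\le2RS,\qquad S=\sum_eE_e\big[\xi_e|D_eD_fF|\big].$$
Expand $S^2$ and remove the conditional expectation from the later factor of each product. This gives $ES^2\le2E[S\Theta_f]$, so $ES^2\le4E\Theta_f^2$. By Efron–Stein, $\operatorname{Var}V_R\le16R^2M\,E\Theta_f^2=o(s^4)$. ∎

For supermodular functions, no separate estimate of second differences is needed.

**Proposition 6.** *Let $F=F_1-F_2$ and $H=F_1+F_2$, where $F_1,F_2$ are invariant, increasing and supermodular. Put $\varepsilon=M^{-1/4}$ and $p'=(1+\varepsilon)p$. Suppose that for some $L=L(n)>0$,*
$$E_{p'}(D_eH)^4=O(L^4),\qquad E_{p'}D_eH-E_pD_eH=o(L),\qquad |E_pD_eF|=\Omega(L).$$
*Then $\operatorname{Var}F\asymp ML^2$ and $F$ is asymptotically normal.*

*Proof.* Rescale so that $L=1$. The variance estimate follows from (1). Let $G_t$ be the union of $G$ and an independent $G(n,t)$, and define
$$\bar F(G)=\frac1{\varepsilon p}\int_0^{\varepsilon p}E[F(G_t)\mid G]\,dt.$$
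Applying $D_e$ to the integrand gives $(1-t)E[(D_eF)(G_t)\mid G]$. By supermodularity,
$$|D_e\bar F-D_eF|\le E[(D_eH)(G_{\varepsilon p})\mid G]-D_eH+\varepsilon p\,D_eH.$$
The right side is $o(1)$ in $L^1$ and $O(1)$ in $L^4$, hence $o(1)$ in $L^2$. Thus $\operatorname{Var}(\bar F-F)=o(M)$.

Next, $|D_eD_fF|\le D_eD_fH$. Russo's formula in the variable $t$ gives
$$p\sum_{e\notin G}|D_eD_f\bar F|\le\frac1\varepsilon\int_0^{\varepsilon p}\frac d{dt}E[(D_fH)(G_t)\mid G]\,dt\le\frac1\varepsilon E[(D_fH)(G_{\varepsilon p})\mid G].$$
This has second moment $O(M^{1/2})$. So Lemma 5 applies to $\bar F$ with $R=M^{1/8}$. ∎

## 4. Theorem 1 when $np^{k+1}$ has a finite limit other than $k$

In this section $L=L_k=\Omega(1)$. We first discard two terms, over any field. By (1) and (2),
$$np^{k+1}\to0\quad\Longrightarrow\quad\operatorname{Var}r_{k+1}=o(ML^2).\tag{7}$$
Also,
$$np^k\to\infty\quad\Longrightarrow\quad\operatorname{Var}r_k=o(ML^2).\tag{8}$$
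To prove (8), put $b=\binom{k+1}2$ and note that $Er_k\le Ef_{k-1}=o(Ef_k)$. For fixed $\eta\in(0,1)$, convexity gives
$$p\tfrac d{dp}Ez_k\ge\frac{E_pz_k-E_{(1-\eta)p}z_k}{\eta}\ge\frac{1-(1-\eta)^b-o(1)}\eta Ef_k.$$
Since $p\frac d{dp}Ef_k=bEf_k$, letting $\eta\to0$ gives $ED_er_k=o(L)$. Interpolation with (2) gives $E(D_er_k)^2=o(L^2)$, and (8) follows.

**The case $np^k\to\infty$, $np^{k+1}\to0$.** Proposition 6 applies to $f_k$, and (7) and (8) transfer normality to $\beta_k$. This proves the last sentence of Theorem 1.

For the other two cases, let $F$ be one of $f_{d-1},f_d,z_d$. The functions $x\mapsto n^{-(d+1)/2}E_{xn^{-1/d}}F$ are convex, and they converge pointwise by (3). Their derivatives along any sequence $x_n\to x$ therefore converge to the derivative of the limit, whenever that exists.

Suppose $np^d\to c\in(0,\infty)\setminus\{c_d\}$. Since $ML_d\asymp n^{(d+1)/2}$, the second hypothesis of Proposition 6 holds for sums of these functions, with $L_d$ in place of $L$. The first holds by (2). The third holds whenever the limiting mean has nonzero derivative.

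**The case $np^k\to c\in(c_k,\infty)$.** Take $d=k$ and $F=z_k$. The derivative is positive by (4). Now use $\beta_k=z_k-r_{k+1}$ and (7).

**The case $np^{k+1}\to c\in(0,\infty)\setminus\{k,c_{k+1}\}$.** Take $d=k+1$, so that $L_d\asymp L$, and take
$$F=(f_k+z_d)-f_d=\beta_k+r_k.$$
The limiting mean is proportional to $c^{k/2}h(c)$, so we need $kh+2ch'\ne0$. For $c<c_d$ this quantity is $k-c$. For $c>c_d$, (4) gives
$$kh+2ch'=(1-u)\big[k+kcu^d-c(1+u+\dots+u^d)\big]\le(1-u)(k-c)<0.$$
Proposition 6 and (8) complete this case.

## 5. Cycles below the threshold

In this section $d\ge2$, and estimates are uniform for $np^d$ in a compact subinterval of $(0,\infty)$. Put $T=n^{(d+1)/2}\asymp Ef_d$ and $a=1/(2d)$.

A *$j$-circuit* is an inclusion-minimal support of a nonzero $j$-cycle. The corresponding cycles span $Z_j$. A circuit is strongly connected, meaning connected through shared $(j-1)$-faces, and each of its $(j-1)$-faces lies in at least two of its $j$-faces.

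We exclude circuits of intermediate size by counting, and large circuits by sprinkling. This outline comes from [ALLM, LP]. Both steps need different arguments here, because the faces are dependent.

### 5.1. Dimension two

A *triangle core* is a graph in which every edge lies in at least two triangles, and any two edges are joined by a chain of triangles with consecutive triangles sharing an edge.

**Lemma 7.** *Let $mp^2\asymp1$. For every $A$ there are $K,\delta>0$ such that, with probability $1-O(m^{-A})$, no triangle core in $G(m,p)$ has $h$ edges with $K<h<\delta m^2p$.*

*Proof.* We will choose a small $\varepsilon>0$, and then a small $\delta$. W.o.p. the following hold.

1. All degrees are at most $2mp$.
2. Every vertex set $W$ spans at most $p|W|^2+C\sqrt{mp}\,|W|$ edges.
3. Any $x$ edges lie in a total of at most $\psi(x)=x\big(C_\varepsilon+\varepsilon\log(m^2p/x)\big)$ triangles.

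The first two follow from Lemma 4. For the third, condition on a neighbourhood $N(v)$ and fix $S\subseteq N(v)$ of size $s$. The number of edges in $N(v)$ meeting $S$ is binomial with mean $O(s)$. For any fixed $B$, the exponential Markov inequality with parameter $B/\varepsilon$ shows that it exceeds $s(C_\varepsilon+\varepsilon\log(2mp/s))$ with probability at most $(2emp/s)^{-Bs}$, provided $C_\varepsilon$ is large. Take a union bound over $v$ and $S$. Summing over the endpoints of the $x$ edges and using concavity gives property 3. We may assume that $\psi$ is increasing on $(0,m^2p]$.

Let $H$ be a triangle core with $h<\delta m^2p$ edges. Put $\ell=\log(m^2p/h)$ and $\eta=e^{-\ell/12}$. Call a vertex *heavy* if its degree in $H$ exceeds $\eta mp$, and *light* otherwise. The set $W$ of heavy vertices satisfies
$$|W|\le2h/(\eta mp)=2\eta^{11}m.$$
Since $(mp)^{-1/2}=O(\eta^2)$, property 2 shows that $W$ spans $O(\eta h)$ edges.

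*Exploration.* Build $H$ from one edge, always using the first available type of step:

- Type I: add an edge $xy$, where $wx,wy$ are present and the centre $w$ is light.
- Type II: the same, with $w$ heavy.
- Type III: add two edges $xw,yw$, where $xy$ is present. Call $w$ the apex.

Number the edges as they are added. The *anchor* of a step is the later of $wx,wy$ for types I and II, and is $xy$ for type III. Within a type, always choose the earliest available anchor, breaking ties in a fixed way. The anchors of each type then form a nondecreasing sequence.

Call a step *cheap* if it has type I, or has type III with heavy apex. Let $s$ be the number of cheap steps.

*There are many cheap steps.* Let $Q_1$ consist of all edges of triangles of $H$ having at least two heavy vertices. Let $Q_2$ consist of the edges added in cheap steps. Two applications of property 3 show that at most $O(\eta\ell^2h)\le h/12$ triangles have an edge in $Q_1$, for small $\delta$. Call a triangle of $H$ *ordinary* if it has no edge in $Q_1\cup Q_2$.

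Each step completes at most one ordinary triangle. A cheap step completes none. A type III step completes only one triangle, because types I and II were unavailable.

Suppose a type II step adds $xy$ and completes an ordinary triangle $wxy$. Then $w$ is heavy, since type I was unavailable. The later of $wx,wy$ was not added by a cheap step. Nor was it added by a type II step, since it is not in $Q_1$. So it was added by a type III step. This must be the most recent type III step, because adding $xy$ has been available ever since. The triangle of that step has only one heavy vertex, which determines $w$.

Let $t_0$ and $t_1$ count the ordinary triangles with zero and one heavy vertices, and let $t'$ count the nonordinary triangles. Let $h'$ count the edges with two light ends. A step completing a triangle counted by $t_0$ adds two such edges, and a step completing one counted by $t_1$ adds one. Every edge lies in at least two triangles, so
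$$2(2t_0+t_1)\le2h'\le3t_0+t_1+3t'.$$
Thus $t_0+t_1\le3t'$. There are at least $2h/3$ triangles, so $t'\ge h/6$. It follows that $\psi(2s)\ge h/12$. For small $\delta$ this forces $s\ge h/(100\varepsilon\ell)$, that is,
$$\eta^s\le e^{-h/(1200\varepsilon)}.\tag{9}$$

For $h\le\log^2m$ we need a second bound. In this case there are no heavy vertices and $\eta\le m^{-1/9}$. Consider a type III step followed by a maximal run of $j$ type I steps. Each triangle completed during these steps uses two of the $j+2$ new edges, so there are at most $\binom{j+2}2\le1+2j^2$ of them. Summing gives $2h/3\le h/2+2s^2$, so $s\ge\sqrt{h/12}$.

*First moment.* There are at most $m^2$ initial edges and $e^h$ choices of $W$. There are $e^{O(h)}$ choices of the step types, the cheap steps and the anchors. For each step, multiply the number of remaining choices by the probability of its new edges. The result is at most

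- $2\eta mp^2$ for type I;
- $4mp^2$ for type II;
- $mp^2$ for type III, and $\eta mp^2$ if the apex is heavy.

So the expected number of cores with $h$ edges, maximum degree at most $2mp$, and at least $s$ cheap steps is at most $m^2C_0^h\eta^s$. Here $C_0$ does not depend on $\varepsilon$.

For small $\varepsilon$, (9) bounds this by $m^22^{-h}\eta^{s/2}$. The sum over $h>\log^2m$ is $O(m^{-A})$. The second bound on $s$ gives the same for $K<h\le\log^2m$ when $K$ is large. ∎

### 5.2. A gap in all dimensions

**Proposition 8.** *For every $A$ there are $K,\delta>0$ such that the following holds with probability $1-O(n^{-A})$. Every $d$-circuit is either* small *(at most $K$ faces) or* large *(at least $\delta T$ faces), and only $O(n^{-a}T)$ faces lie in small circuits.*

*Proof.* Put $T_i=n^{d+1-i}p^{\binom{d+1}2-\binom i2}$. W.o.p.,
$$\text{every clique with }i\le d-1\text{ vertices lies in }O(T_i)\ d\text{-faces}.\tag{10}$$
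For $i=d-1$ this is Chernoff's bound for the number of edges of $\Gamma_\pi$. For smaller $i$ it follows by summing, using Lemma 4.

Apply Lemma 7 to all the graphs $\Gamma_\pi$ with $|\pi|=d-2$. We may then assume that each triangle core in such a graph has at most $K_0$ edges or $\Omega(p^{-3})$ edges. Note that $T_{d-2}\asymp p^{-3}$.

A *block* is a strongly connected set of $d$-faces on at most $K_0+d$ vertices, in which every vertex lies in at least two faces. A $d$-face is *special* if it belongs to a block.

Given a block, a face $\sigma$ of it, and a vertex set $U$, order the vertices as follows: first $U$, then $\sigma\setminus U$, then the remaining vertices of the block in order of discovery from $\sigma$. Each vertex outside $U\cup\sigma$ has at least $d$ earlier neighbours. The last vertex outside $U$ has at least $d+1$. Hence, if the block has $j\ge1$ vertices outside $U$, the number of edges meeting them is at least
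$$dj-2\ \text{ if }|\sigma\cap U|\ge d-2,\qquad dj+1\ \text{ if }|\sigma\cap U|\ge d.\tag{11}$$

Condition on a $(d-2)$-set $\pi$ being a clique, and count the pairs consisting of a block and a face $\sigma\supset\pi$ of it. Adding blocks one at a time and using the first bound in (11), we see that this count has $r$th moment $O(p^{-2r})$. So w.o.p. each $\pi$ lies in at most $p^{-5/2}$ special faces. In total there are $O(p^{1/2}T)=O(n^{-a}T)$ special faces.

Suppose a circuit $Y$ consists of special faces. Start with the vertex set $U$ of one face. While $U$ misses a vertex of $Y$, some face of $Y$ has exactly $d$ vertices in $U$; add to $U$ a block containing that face. After $t$ steps, (11) gives a set of $v=O(t)$ vertices spanning at least $d(v-d-1)+t$ edges. For fixed $t$, such a set exists with probability $O(n^{d+1}p^t)$. So w.o.p. these circuits have bounded size.

Now suppose the set $Y^*$ of nonspecial faces of a circuit $Y$ is nonempty. We prove the following by downward induction on $i\le d-2$:

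> Every $i$-set contained in a face of $Y^*$ is contained in $\Omega(T_i)$ faces of $Y^*$.

Let $|\pi|=d-2$ and $\pi\subset\sigma\in Y^*$. In the link of $\pi$ in $Y$, take the strong component of $\sigma\setminus\pi$. Its graph is a triangle core. If it had at most $K_0$ edges, its join with $\pi$ would be a block containing $\sigma$. So the component has $\Omega(p^{-3})$ edges, and hence $\Omega(p^{-3})$ triangles. At most $p^{-5/2}$ of these give special faces. This proves the case $i=d-2$.

For $|\pi|=i<d-2$, let $S$ be the set of vertices $v\notin\pi$ such that $\pi\cup\{v\}$ lies in a face of $Y^*$. By induction and (10), every vertex of $S$ has $\Omega(T_{i+1}/T_{i+2})=\Omega(np^{i+1})$ neighbours in $S$. By Lemma 4, the average degree in $S$ is at most $p|S|+O(\sqrt{np^{i+1}})$. So $|S|=\Omega(np^i)$, and $\pi$ lies in $\Omega(|S|T_{i+1})=\Omega(T_i)$ faces of $Y^*$.

The case $i=0$ says that $Y$ is large. ∎

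### 5.3. Excluding large circuits

**Proposition 9.** *If $np^d\to c\in(0,c_d)$, then w.o.p. all $d$-circuits have bounded size.*

*Proof.* Fix $A\ge d+2$ and $c<c'<c''<c'''<c_d$. Take $K,\delta$ from Proposition 8 for the interval $[c/2,c''']$. Let $q(p)$ be the probability that a large circuit exists, and put $\zeta(p)=E_pz_d/T$. Both are increasing in $p$. By (10) and Proposition 8,
$$\zeta(p)\le C\big(q(p)+n^{-a}\big).\tag{12}$$

Expose the graph one vertex at a time. Deleting a vertex changes $z_d$ by at most the number of $d$-faces containing it. By (10), each martingale difference therefore has $L^r$ norm $O(T/n)$, for every fixed $r$. Burkholder's inequality gives $\|z_d-Ez_d\|_r=O(T/\sqrt n)$. Thus w.o.p.
$$|z_d-Ez_d|\le n^{-a}T.\tag{13}$$

Couple $G_1\subseteq G_2$ with densities $p_1$ and $p_2=(1+\varepsilon)p_1$, where $0<\varepsilon\le1$. Write $G_i+\sigma$ for $G_i$ with all edges inside $\sigma$ added. For a $(d+1)$-set $\sigma$, let $\mathcal E_\sigma$ be the event that $\sigma$ lies in a circuit of the clique complex of $G_1+\sigma$, but in no small circuit of that of $G_2+\sigma$. This event does not depend on the pairs inside $\sigma$.

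Let $\mathcal S$ be the set of $\sigma$ for which $\mathcal E_\sigma$ holds and all $b=\binom{d+1}2$ edges of $\sigma$ lie in $G_2\setminus G_1$. By independence and Proposition 8,
$$E|\mathcal S|=\varepsilon^b\,E\#\{\sigma\text{ a clique of }G_1:\mathcal E_\sigma\}\ge\tfrac12\varepsilon^b\delta T\big(q(p_1)-O(n^{-A})\big).$$

For each $\sigma\in\mathcal S$, choose a cycle through $\sigma$ in $G_1+\sigma$. It contains no other member of $\mathcal S$. These cycles are therefore linearly independent, and $|\mathcal S|\le z_d(G_2)$. Moreover, $\mathcal S$ is empty if all circuits of $G_2$ are small. Using (13), we obtain
$$q(p_1)\le C\varepsilon^{-b}\Big[\big(\zeta(p_2)+n^{-a}\big)q(p_2)+n^{d+1-A}\Big].\tag{14}$$

We use (14) in three ways. First, (3) gives $\zeta\to0$ at $np^d=c'''$. So $q\to0$ at $np^d=c''$.

Second, let $np_0^d=c''$ and $p_j=p_{j-1}/(1+\varepsilon_02^{-j})$, with $\varepsilon_0$ so small that $np_j^d\ge c'$ for all $j$. Put $y_j=q(p_j)+n^{-a}$. Suppose $y_j>2n^{-a}$ for all $j$. Then (12) and (14) give $y_j\le B^jy_{j-1}^2$ for a constant $B\geq1$. Thus $w_j=B^{j+2}y_j$ satisfies $w_j\le w_{j-1}^2$. For large $n$ we have $w_0<1$, so $y_j\to0$ as $j\to\infty$, a contradiction. Hence $q$ and $\zeta$ are $O(n^{-a})$ at $np^d=c'$.

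Third, below $c'$ each application of (14) with fixed $\varepsilon$ gains a factor $O(n^{-a})$, up to the additive error. Boundedly many applications, with $\varepsilon$ small enough, give $q=O(n^{d+1-A})$ at $np^d=(c+c')/2$. Since $A$ is arbitrary, the proposition follows. ∎

### 5.4. Proof of Theorem 2

Let $O_j$ be the boundary of the $(j+1)$-dimensional cross-polytope. A flag complex with $\tilde H_{j-1}\ne0$ has at least $2j$ vertices, with equality only for $O_{j-1}$ [K1]. The reduction below follows [K1, N].

Fix $j\ge d$. W.o.p. all $j$-circuits have at most $K'$ vertices, for a constant $K'$. For $j=d$ this is Proposition 9. For $j>d$, a strongly connected $j$-complex with at least $j+t$ vertices exists with probability $O(n^j(np^j)^t)=O(n^jp^t)$.

So $H_j(X)$ is generated by the images of the groups $H_j(X[U])$ with $|U|\le K'$. If the link of $v$ in $X[U]$ has $\tilde H_{j-1}=0$, then $H_j(X[U\setminus v])\to H_j(X[U])$ is onto. We may therefore restrict to sets $U$ in which every vertex link has $\tilde H_{j-1}\ne0$. These have minimum degree at least $2d$.

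Let $R$ count the vertex sets of size at most $K'$ that induce minimum degree at least $2d$. A union of two such sets, on $v$ vertices, spans at least $dv$ edges. Hence $ER^2=O(1)$. Since $\beta_j\le2^{K'}R$ w.o.p. and $\beta_j\le n^{j+1}$ always,
$$E\beta_j^2=O(1)\qquad\text{for each fixed }j\ge d.\tag{15}$$

Now take $j=d$. With probability $1-o(1)$, no subgraph with a bounded number $v$ of vertices has more than $dv$ edges. Each of our sets $U$ then induces a $2d$-regular graph in which all links are $O_{d-1}$.

Every component of such a graph is $O_d$. Indeed, fix a vertex $v$. Each neighbour $w$ has exactly one neighbour $w'$ outside the closed neighbourhood of $v$. The link of $w$ shows that $w'$ is adjacent to all common neighbours of $v$ and $w$. As the link of $v$ is connected, $w'$ does not depend on $w$.

So the copies of $O_d$ generate $H_d(X)$. The same edge bound shows that they are induced and disjoint, and that none of their $d$-faces lies in a $(d+1)$-face. Their classes are therefore independent, and $\beta_d$ equals their number.

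The graph of $O_d$ is strictly balanced, with $2d+2$ vertices, $d(2d+2)$ edges and $2^{d+1}(d+1)!$ automorphisms. The Poisson limit theorem for strictly balanced graphs [JLR, Theorem 3.19] finishes the proof. ∎

## 6. Theorem 1 when $np^{k+1}\to k$

Put $d=k+1$ and $T=n^{(d+1)/2}$. Since $k<d\le c_d$, (15) applies. Let
$$\chi=\sum_{j=0}^{2d}(-1)^jf_j=\sum_{j=0}^{2d}(-1)^j\beta_j+r_{2d+1}.$$
The Betti numbers with $j<k$ are bounded in $L^2$ by (6), and those with $j>k$ by (15). So is $r_{2d+1}\le f_{2d+1}$, by the bound on $ER^2$. It therefore suffices to show that $\chi$ is asymptotically normal with variance tending to infinity.

For a nonempty graph $H$ without isolated vertices, let $S_H$ be the sum of $\prod_e(x_e-p)$ over the copies of $H$ in the complete graph. These variables are orthogonal, and $\chi-E\chi$ is a linear combination of boundedly many of them. If $H$ has $v$ vertices and $m$ edges, its term has variance of order
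$$\frac{\alpha_v^2}{n^vp^m},\qquad \alpha_v=\sum_{i=v}^{2d+1}(-1)^{i-1}\,i(i-1)\cdots(i-v+1)\,Ef_{i-1}.$$
Here $Ef_{i-1}\asymp T$ for $i\in\{d,d+1\}$, and $Ef_{i-1}=O(pT)$ otherwise. In particular,
$$|\alpha_3|\sim d(d-1)\,|d-2-k|\,Ef_{d-1}\asymp T.$$
So the triangle term has variance of order $T^2/(np)^3=\Omega(T)$.

For $3\le v\le d+1$ we have $n^vp^{\binom v2}=\Omega((np)^3)$. The noncomplete graphs of these orders are therefore negligible compared with the triangle. For $v\ge d+2$ the variance is $O(Ef_{v-1})=O(pT)$, which is also negligible.

Only the complete graphs with $2\le v\le d+1$ remain. By Janson's theorem [JLR, Theorem 6.43], the standardized $S_H$ for distinct connected graphs $H$ converge jointly to independent normal variables, provided $p\to0$ and $np^{\rho(H)}\to\infty$. Here $\rho(H)$ is the maximum ratio of edges to vertices in a subgraph. In our case $\rho(H)\le d/2$, so $\chi$ is asymptotically normal. ∎

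## 7. Theorem 1 when $np^{k+1}\to\infty$

Put $d=k+1$, $\lambda=np^d$ and $L=L_k$. In this section a *face* is a $d$-clique and a *cell* is a $(d+1)$-clique. Two faces are *adjacent* if they lie in a common cell. Let $I$ count the *isolated* faces, those in no cell. Put
$$\mu=EI=\binom ndp^{\binom d2}(1-p^d)^{n-d},\qquad \nu=Le^{-\lambda}\asymp\mu/M.$$
Condition (b) gives $\mu\to\infty$ and $\lambda=O(\log n)$. We show that $I$ is asymptotically normal and that $\operatorname{Var}(\beta_k-I)=o(\operatorname{Var}I)$.

### 7.1. Counting estimates

For large $C$, the sum $\sum_{1\le v\le\log^3n}n^v(v^2p)^{Cv}$ is $O(n^{-A})$. So w.o.p. all subgraphs on at most $\log^3n$ vertices have bounded degeneracy. Consequently, w.o.p. every set $U$ of at most $\log^3n$ vertices is *sparse*: each $U'\subseteq U$ spans at most $C_1|U'|$ nonempty cliques.

For a face $\tau\subseteq U$, let $Y_\tau$ count its common neighbours outside $U$. If $U$ is sparse or has bounded size, then for numbers $y_\tau\in[0,2]$ indexed by the faces in $U$,
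$$E\Big[\prod_\tau y_\tau^{Y_\tau}\,\Big|\,G[U]\Big]=(1+O(p^{1/2}))\exp\Big(\lambda\sum_\tau(y_\tau-1)\Big),\tag{16}$$
where $0^0=1$. Indeed, an outside vertex with $i$ neighbours in $U$ is joined to at most $C_1i$ faces, and to at most one if $i\le d$. So the outside vertices contribute independent factors, each with mean $1+p^d\sum(y_\tau-1)+O((|U|p)^{d+1})$.

Let $\sigma$ be a face or a cell. Say that $U\supseteq\sigma$ is *grown from $\sigma$* if its other vertices can be added one at a time, each joined to a face among the earlier vertices. Given that $\sigma$ is a clique,
$$E\#\{\text{sparse }U\text{ grown from }\sigma:\ |U\setminus\sigma|=t\}\le C(C\lambda)^t.\tag{17}$$
To see this, list the faces as they appear. Always attach the next vertex to the earliest listed face that has an unused common neighbour in $U$. The list positions used are nondecreasing and at most $C_1|U|$, so there are $e^{O(t+1)}$ possible sequences. There are at most $n^t$ vertex sequences. Exposing the vertices in turn, each attachment has conditional probability $p^d$.

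Finally, let $N_e$ be the set of $d$-sets $\tau$ meeting $e$ such that $\tau\cup e$ is a clique of $G+e$. Faces outside $N_e$, and the cells containing them, are the same in $G+e$ and $G-e$. Since $|N_e|\le D_ef_k+2D_ef_{k+1}$, (2) gives
$$E|N_e|^r=O((\lambda L)^r).\tag{18}$$

### 7.2. Isolated faces

Limit laws for maximal cliques were studied in [BJKR]. We prove what we need directly.

Let $\rho$ be the probability that a given $d$-set is an isolated face. Take two distinct $d$-sets sharing $j$ vertices, and condition on both being cliques. Harris's inequality shows that the unconditional probability that both are isolated faces is at least
$$\rho^2p^{-\binom j2}\Big(\frac{1-p^{d-j}}{1-p^d}\Big)^{2(d-j)}.$$
Their covariance is therefore nonnegative for $j\ne1$, and at least $-O(p^{d-1}\rho^2)$ for $j=1$. Thus $\operatorname{Var}I\ge\mu/2-O(\lambda\mu^2/M)$.

Also $p\mu'(p)\sim-d\lambda\mu$, so (1) gives $\operatorname{Var}I=\Omega(\lambda^2\mu^2/M)$. Together these give
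$$\operatorname{Var}I=\Omega\big(M(\nu+\nu^2)\big).\tag{19}$$

Passing to a subsequence, either $\mu=n^{o(1)}$, or $\min(\mu,M)\ge n^\theta$ for some $\theta>0$.

In the first case, (16) with $y_\tau=0$ shows that the $r$th factorial moment of $I$ is $\mu^r(1+O(p^{1/2}))$. Here disjoint faces give the main term, and a face meeting its predecessors contributes a factor $O(\mu/n)$. Each central moment of $I$ therefore differs by $o(1)$ from that of a Poisson variable with mean $\mu$. Normality follows by the method of moments.

In the second case we use Lemma 5 with $\xi_e=x_e$. Let $P_f$ count the faces of $N_f$ with degree at most two in $G+f$. Suppose a face contributes to $D_eD_fI$ for some $e\in G$. Then it is counted by $P_f$, and $e$ lies in that face or in one of its cells. Hence $|D_fI|+\Theta_f\le CP_f$.

By (18), and (16) with $y_\tau=1/\lambda$, the $r$th factorial moment of $P_f$ is $O((\lambda^3\nu)^r)$. So $EP_f^r=O(\lambda^{3r}\nu(1+\nu)^{r-1})$. By (19), $\operatorname{Var}I=\Omega(n^\theta(1+\nu)^2)$, and Lemma 5 applies with $R=n^{\theta/4}(1+\nu)$.

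Thus $I$ is asymptotically normal in both cases.

### 7.3. Cohomology is localized

Let $\mathcal Z$ be the set of real $k$-cocycles whose supports have all components, under adjacency, of size at most $\log n$.

**Proposition 10.** *W.o.p., $\mathcal Z$ is a vector space and the map $\mathcal Z\to H^k(X;\mathbb R)$ is an isomorphism.*

*Proof.* Put $r=\lceil\sqrt\lambda\rceil$. Start with the set $B_0$ of faces whose degree lies outside $[\lambda/2,2\lambda]$. Repeatedly add any face for which at least $r$ of its cells contain a face already in the set. Let $B$ be the final set.

*Step 1: w.o.p. the components of $B$ have size at most $\log n$.* We use the merging argument of [AL]. Begin with the singletons of $B_0$ as pieces. When a face is added, choose a witnessing face in each of $r$ of its cells, and merge the new face with the pieces containing these witnesses. At the end, merge adjacent pieces two at a time.

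If some component is too large, then at some stage there is a connected piece $S$ with $\log n<|S|\le r\log n+1$. Its vertex set $U$ is grown from a face and, w.o.p., is sparse. So $(\log n)/C_1\le|U|\le2|S|$.

Every face of $S\setminus B_0$ lies in at least $r$ cells inside $U$. By sparsity, only $o(|U|)$ faces do so. Hence at least $|U|/3$ faces in $U$ have $Y_\tau<\lambda/2$ or $Y_\tau>1.9\lambda$.

Apply (16), with $y_\tau=1/2$ or $2$ for these faces, and Markov's inequality. Given $G[U]$, this event has probability at most $2\cdot3^{C_1|U|}e^{-\lambda|U|/30}$. By (17), the total probability is at most
$$Cn^d\sum_{v\ge(\log n)/C_1}(C\lambda e^{-\lambda/30})^v=n^{-\omega(1)}.$$

*Step 2: every class has a representative supported in $B$.* Let $X'$ be the $(k+1)$-skeleton of $X$ with the faces of $B$ and their cells removed. Every remaining face has lost fewer than $r$ cells. By Lemma 4, each link of a $(k-1)$-simplex in $X'$ satisfies $\|\mathbf A_\pi-pJ\|=O(\sqrt\lambda)$.

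All face degrees in $X'$ are at least $\lambda/2-r$, so (5) gives $H^k(X';\mathbb R)=0$. Every cocycle of $X$ can thus be changed by a coboundary to vanish outside $B$.

*Step 3: $\mathcal Z$ is exactly the space of cocycles supported in $B$.* One inclusion is Step 1. For the other, let $S$ be a support component of an element of $\mathcal Z$, and suppose $S'=S\setminus B$ is nonempty. Every cell of $X'$ containing a face of $S'$ contains a second one. So the at most $d|S'|$ vertices of $S'$ span $\Omega(\lambda|S'|)$ cells. This contradicts sparsity.

*Step 4: no nonzero coboundary $\phi$ is supported in $B$.* Write $\phi=\partial^*\psi$ with $\partial\psi=0$. From $\|\phi\|^2\le\|\partial\phi\|\,\|\psi\|$ and (6) with $j=k-1$, we get
$$\|\partial\phi\|^2\ge\tfrac13np^k\|\phi\|^2.\tag{20}$$

By Step 1 and sparsity, any $s$ faces of $B$ form $O(s)$ adjacent pairs. So the adjacency graph on $B$ has an orientation with bounded out-degrees. For an arc $\tau\to\tau'$ use
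$$2|\phi(\tau)\phi(\tau')|\le2d\,\phi(\tau)^2+\phi(\tau')^2/(2d).$$
The face $\tau'$ has $d\deg\tau'$ adjacent faces, and $\partial^*\phi=0$. So (5) gives $\sum\deg(\tau)\phi(\tau)^2=O(\|\phi\|^2)$.

Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the restriction to faces of degree below $\lambda/2$. Then $\|\phi_1\|^2=O(\|\phi\|^2/\lambda)$. By Lemma 4, each $(k-1)$-simplex lies in at most $2np^k$ faces, of which at most $2/p=2np^k/\lambda$ have degree below $\lambda/2$. Cauchy–Schwarz, applied separately to $\phi_0$ and $\phi_1$, gives
$$\|\partial\phi\|^2=O(np^k/\lambda)\|\phi\|^2.$$
By (20), $\phi=0$. ∎

### 7.4. Comparing $\beta_k$ with $I$

Let $\mathcal Z'$ be the subspace of $\mathcal Z$ vanishing on isolated faces. W.o.p., $\beta_k-I=\dim\mathcal Z'$ in both $G+e$ and $G-e$. For large $A$, the exceptional event contributes $o(\nu)$ to $E(D_e(\beta_k-I))^2$.

The elements of $\mathcal Z'$ that vanish on $N_e$ are the same in the two graphs. So $|D_e(\beta_k-I)|$ is at most the number of $\tau\in N_e$ on which some element of $\mathcal Z'(G+e)$ or $\mathcal Z'(G-e)$ is nonzero.

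For such a $\tau$, let $S$ be the support component containing it, so $2\le|S|\le\log n$. Let $U$ consist of the vertices of $S$ and of $e$. In $G+e$, the set $U$ is grown from $\tau\cup e$ by adding fewer than $|S|$ vertices. Every face $\tau'\in S$ has $Y_{\tau'}=0$, because no cell contains exactly one face of a cocycle's support. Hence, outside the exceptional event,
$$|D_e(\beta_k-I)|\le W_2+W_3,$$
where the following counts are taken in $G+e$.

- $W_2$ counts the pairs $(\tau,\tau')$ of adjacent faces with $\tau\in N_e$, neither of which has a common neighbour outside $\tau\cup\tau'\cup e$.
- $W_3$ counts the $\tau\in N_e$ for which, for some $t$, a sparse set $U$ grown from $\tau\cup e$ by $t$ vertices contains at least $\max(3,t)$ faces with no common neighbour outside $U$.

By (16) and (17),
$$EW_3\le E|N_e|\sum_{t\ge0}C(C\lambda)^te^{-\lambda\max(3,t)}=O(\lambda^4Le^{-3\lambda}).$$
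Hölder's inequality and (18) give $EW_3^2\le(EW_3)^{5/6}(E|N_e|^7)^{1/6}=o(\nu^2)$.

Let $P$ count the pairs in the definition of $W_2$ without the condition on common neighbours. Each pair gives a cell containing $e$, possibly with a second cell attached along a face. So $EP=O(\lambda^2L)$.

In each such configuration, the vertices outside $e$ can be ordered so that each has at most $d$ earlier neighbours. An overlap of two configurations with $j$ vertices outside $e$ therefore has at most $dj$ edges other than $e$. Since $np^d\ge1$, this gives $EP^2=O(\lambda^4L^2)$.

Two different unordered pairs involve at least three faces, so (16) gives
$$EW_2^2=O(e^{-2\lambda}EP+e^{-3\lambda}EP^2)=o(\nu+\nu^2).$$
By (1) and (19), $\operatorname{Var}(\beta_k-I)=o(\operatorname{Var}I)$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 3

Use Section 5 with $d=2$, on an interval around $c_2$. If $np^2\to c<c_2$, then $q(p)\to0$. If $np^2\to c>c_2$, then $q(p)\to1$, by (3), (13) and Proposition 8. So we can choose $p_0$ with $q(p_0)=1/2$ and $np_0^2\to c_2$.

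Put $M=\binom n2p_0\asymp T$ and $p_t=p_0(1+t/\sqrt M)$. By (1) and (2), $\beta_1$ and $\beta_2$ have variance $O(M)$ at each $p_t$. Suppose, for a contradiction, that $\beta_1$ is asymptotically normal at $p_t$ for every fixed real $t$.

Let $b_n(t)=E_{p_t}\beta_2/\sqrt M\ge0$. In the absence of large circuits, Section 5.4 gives $\beta_2=O(R)$ w.o.p. So at $p_0$, $\beta_2$ is bounded with probability at least $1/3$. Chebyshev's inequality then gives $b_n(0)=O(1)$.

Also $b_n'(t)=E_{p_t}D_ez_2+o(1)$ is bounded. For $t\ge0$ it is bounded away from zero. Indeed, a large circuit has at least $\delta T-1$ edges by a rank count, and $D_ez_2\ge1$ for each of them.

Along a subsequence, $b_n$ therefore converges to a Lipschitz function $b\ge0$ on $\mathbb R$ that is nonconstant, and hence not affine. Since $\beta_1=f_1-f_2+z_2-r_1$ and $ED_er_1=o(1)$,
$$(E_{p_t}\beta_1-E_{p_0}\beta_1)/\sqrt M\to m(t):=(1-c_2)t+b(t)-b(0).$$
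The function $m$ is Lipschitz and not affine.

Pass to a further subsequence on which, at $p_0$,
$$\big(\beta_1-E\beta_1,\ f_1-Ef_1\big)/\sqrt M\Rightarrow(W,\xi).$$
Here $\xi$ is standard normal. The likelihood ratio of $p_t$ to $p_0$ converges jointly with this pair to $e^{t\xi-t^2/2}$. By Le Cam's third lemma and our assumption, $W$ is normal under each of these tilts, possibly degenerate. Its mean is $m(t)$; call its variance $v(t)$. Thus
$$E\,e^{\pm W+t\xi-t^2/2}=\exp\big(\pm m(t)+v(t)/2\big).$$

The functions $m(t)=E[We^{t\xi-t^2/2}]$ and $v(t)=E[W^2e^{t\xi-t^2/2}]-m(t)^2$ are entire, so this identity extends to complex $t$. By Cauchy–Schwarz, its left side has modulus at most $Ce^{2|t|^2}$. The Borel–Carathéodory theorem shows that both $\pm m+v/2$ are polynomials. So $m$ is a polynomial. Being Lipschitz on $\mathbb R$, it is affine, which is a contradiction. ∎

## References

[AL] M. Aizenman, J. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).

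[ALLM] L. Aronshtam, N. Linial, T. Łuczak, R. Meshulam, Collapsibility and vanishing of top homology in random simplicial complexes, *Discrete Comput. Geom.* 49 (2013).

[BJKR] A. Barbour, S. Janson, M. Karoński, A. Ruciński, Small cliques in random graphs, *Random Structures Algorithms* 1 (1990).

[C] S. Chatterjee, Fluctuations of eigenvalues and second order Poincaré inequalities, *Probab. Theory Related Fields* 143 (2009).

[HK] M. Hino, S. Kanazawa, Limit theorems for persistent homology of multiparameter complex processes, arXiv:2610.12197.

[JLR] S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.

[K1] M. Kahle, Topology of random clique complexes, arXiv:math/0605536.

[K2] M. Kahle, Sharp vanishing thresholds for cohomology of random flag complexes, arXiv:1207.0149.

[Ka] S. Kanazawa, Law of large numbers for Betti numbers of homogeneous and spatially independent random simplicial complexes, *Random Structures Algorithms* 60 (2022); arXiv:2003.08066.

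[KM] M. Kahle, E. Meckes, Limit theorems for Betti numbers of random simplicial complexes, arXiv:1009.4130.

[KM′] M. Kahle, E. Meckes, Erratum to [KM], arXiv:1501.03759.

[LLV] C. Le, E. Levina, R. Vershynin, Concentration and regularization of random graphs, arXiv:1506.00669.

[LP] N. Linial, Y. Peled, On the phase transition in random simplicial complexes, *Ann. of Math.* 184 (2016).

[N] A. Newman, One-sided sharp thresholds for homology of random flag complexes, arXiv:2108.04299.

[OST] T. Owada, G. Samorodnitsky, G. Thoppe, Limit theorems for topological invariants of the dynamic multi-parameter simplicial complex, *Stochastic Process. Appl.* 138 (2021).

[PW] B. Pittel, N. Wormald, Counting connected graphs inside-out, *J. Combin. Theory Ser. B* 93 (2005).

[RY] A. Roy, D. Yogeshwaran, Random clique complex process inside the critical window, arXiv:2303.17535.

[TYA] G. Thoppe, D. Yogeshwaran, R. Adler, On the evolution of topology in dynamic clique complexes, arXiv:1503.01983.
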